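\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\MC}{\textup{\textsc{Multicut}}}
\newcommand{\MWC}{\textup{\textsc{Multiway Cut}}}
\newcommand{\Clique}{\textup{\textsc{Clique}}}
\newcommand{\mc}{\operatorname{mc}}
\newcommand{\csp}{\operatorname{csp}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\sig}{\operatorname{sig}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}

\title{Multicut Problems in Embedded Graphs:\\
Smaller Exponents for Every Demand Pattern}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \MC{} problem, we delete edges of minimum total weight from a graph $G$ so as to separate the pairs of terminals that are adjacent in a demand graph $H$. For $t$ terminals and Euler genus $g$, Colin de Verdi\`ere gave an algorithm with running time $f(t,g)n^{O(\sqrt{g^2+gt+t})}$. Focke, H\"orsch, Li, and Marx obtained the exponent $O(g\mu+\mu+1)$, where $\mu$ is the distance of $H$ to extended bicliques. They used it to classify projection-closed classes of demand graphs, up to a logarithmic factor and assuming the Exponential-Time Hypothesis, which has since been refuted.

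We improve both sides of this classification. We achieve the exponent $O(\sqrt{g^2+g\mu+\mu})$ on weighted graphs. On unweighted graphs we divide it by a further $\sqrt{\log g}/(\log\log g)^2$, which is an asymptotic improvement even for \MWC{} with three terminals. We also prove, for every single nontrivial $H$ and without any complexity assumption, that the unweighted problem is equivalent to binary constraint satisfaction on subcubic graphs of Euler genus at most $g$ with $\Theta(g+\mu)$ vertices. The reductions in both directions lose only a universal constant factor in the exponent.
\end{abstract}

\section{Introduction}

Two vertices of a graph can be separated optimally in polynomial time, whereas separating three vertices from each other is NP-hard~\cite{DJPSY}. Planarity changes this. The \MWC{} problem, in which $t$ terminals must be separated pairwise, is polynomial-time solvable on planar graphs for every fixed $t$~\cite{DJPSY}, and an exponent of $O(\sqrt t)$ suffices~\cite{KM}. This result extends to graphs on surfaces and to the following more general problem.

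\begin{center}
\begin{tabular}{|rl|}
\hline
\MC &\\
\textbf{Input:} & An edge-weighted graph $G$ and a \emph{demand graph} $H$ with $V(H)\subseteq V(G)$.\\
\textbf{Output:} & A lightest set $S\subseteq E(G)$ such that no component of $G\setminus S$ contains\\
& both ends of an edge of $H$.\\
\hline
\end{tabular}
\end{center}

The vertices of $H$ are the \emph{terminals}, and a feasible set $S$ is a \emph{multicut}. We write $t=|V(H)|$ and $n=|V(G)|+|E(G)|$, and $g$ is an upper bound on the Euler genus of $G$. The letter $f$ stands for a computable function that may change from one occurrence to the next. Arithmetic on edge weights takes unit time, and $\log$ is the binary logarithm.

\begin{thm}[Colin de Verdi\`ere~\cite{CdV}]\label{thm:cdv}
\MC{} has an algorithm with running time $f(t,g)n^{O(\sqrt{g^2+gt+t})}$.
\end{thm}

Building on work of Marx~\cite{Marx}, Cohen-Addad et al.~\cite{CCMM} matched this exponent up to a logarithmic factor for complete demand graphs, assuming the Exponential-Time Hypothesis (ETH). Focke et al.~\cite{FHLM} then studied all other demand graphs, using the following notions. An \emph{extended biclique} is a complete bipartite graph together with isolated vertices. The \emph{distance} $\mu=\mu(H)$ of $H$ to extended bicliques is the least number of vertices whose deletion leaves such a graph. A \emph{trivial pattern} is an extended biclique or a graph with at most two edges; for these, \MC{} is polynomial-time solvable (see \cite{Hu,FHLM}). A \emph{projection} of $H$ is a graph obtained by repeatedly deleting vertices and identifying nonadjacent vertices. Finally, $\MC(\calH)$ is the restriction of \MC{} to demand graphs from a class $\calH$, and $\MC(H)$ is the restriction to copies of one graph $H$.

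\begin{thm}[Focke, H\"orsch, Li, and Marx~\cite{FHLM}]\label{thm:fhlm}
Let $\calH$ be a computable class that is closed under projections and contains a nontrivial pattern. There is a constant $\alpha>0$ such that the following holds for $\MC(\calH)$.
\begin{enumerate}
\item If $\mu$ is bounded on $\calH$, then the exponent $O(g+1)$ can be achieved, and ETH rules out the exponent $\alpha(g+1)/\log(g+2)$.
\item Otherwise, the exponent $O(\sqrt{g^2+gt+t})$ can be achieved, and ETH rules out the exponent $\alpha\sqrt{g^2+gt+t}/\log(g+t)$.
\end{enumerate}
The lower bounds hold for unweighted graphs and all fixed $g\ge0$ and $t\ge3$.
\end{thm}

For an individual nontrivial pattern, the algorithm of \cite{FHLM} has exponent $O(g\mu+\mu)$ in general and $O(\sqrt\mu)$ on planar graphs. H\"orsch and Marx~\cite{HM} extended the latter bound to two kinds of almost-planar graphs.

\subsection{Our Contributions}

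Theorem~\ref{thm:fhlm} leaves three things open. It treats classes, so it does not say how the exponent depends on $\mu$. It does not say on which side the logarithmic gap can be narrowed. Most seriously, its lower bounds have lost their basis: in October 2026, ETH was refuted in preprints of OpenAI~\cite{OpenAI} and of Anthropic (see \cite{MIT} for an account). We therefore ask the following.

\begin{center}
\fbox{\parbox{0.88\textwidth}{For one fixed demand graph $H$ and one fixed genus $g$, how small can the exponent of $n$ be, and what does it depend on?}}
\end{center}

We compare \MC{} with binary constraint satisfaction. A \emph{valued CSP} instance consists of a simple \emph{primal graph} $P$, a finite domain $D$, and cost functions $c_v\colon D\to\mathbb Z_{\ge0}\cup\{\infty\}$ and $c_{uv}\colon D^2\to\mathbb Z_{\ge0}\cup\{\infty\}$ for the vertices and edges of $P$. Its \emph{value} is the least total cost of an assignment $V(P)\to D$. If all costs are $0$ or $\infty$, then we speak of a \emph{CSP} instance and its \emph{constraints}, and we ask whether it is \emph{satisfiable}, that is, has value $0$. We define two optimal exponents.
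\begin{itemize}
\item $\mc(H,g)$ is the infimum of all $\alpha\ge1$ such that unweighted $\MC(H)$ on graphs of Euler genus at most $g$ is solvable in time $O(n^\alpha)$.
\item $\csp(g,s)$ is the infimum of all $\alpha\ge1$ such that CSP is solvable in time $O(|D|^\alpha)$ on subcubic primal graphs with at most $s$ vertices and Euler genus at most $g$.
\end{itemize}
We also set
\[
\eta(g)=\frac{(\log\log(g+4))^2}{\sqrt{\log(g+4)}},
\]
which tends to $0$ as $g$ grows. All our algorithms are deterministic.

\begin{thm}\label{thm:main}
Let $H$ be a nontrivial pattern with $t$ vertices and distance $\mu$ to extended bicliques, and let $g\ge0$. The following holds for $\MC(H)$ on graphs of Euler genus at most $g$.
\begin{enumerate}
\item There is an $f(t,g)n^{O(\sqrt{g^2+g\mu+\mu})}$ time algorithm.
\item For unweighted graphs, there is an $f(t,g)n^{O(\eta(g)\sqrt{g^2+g\mu+\mu})}$ time algorithm.
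\item For a universal constant $c$,
\[
\frac1c\,\csp\Bigl(g,\Bigl\lfloor\frac{g+\mu-1}{119}\Bigr\rfloor\Bigr)\;\le\;\mc(H,g)\;\le\;c\,\csp\bigl(g,2(g+\mu)\bigr).
\]
\end{enumerate}
The algorithms are uniform in $H$ and $g$, and the constants in their exponents are universal.
\end{thm}

Statement~1 subsumes all the exponents for embedded graphs listed above. For example, when $\mu=g$ and $t\ge g^3$, it lowers the exponent from $O(g^2)$ to $O(g)$. Statement~2 improves Theorem~\ref{thm:cdv} and both algorithms of Theorem~\ref{thm:fhlm} on unweighted graphs, the setting in which they were considered almost optimal. It also covers polynomially bounded integer weights, which can be simulated by parallel paths.

\begin{cor}\label{cor:classes}
Unweighted \MC, and in particular unweighted \MWC, can be solved in time $f(t,g)n^{O(\eta(g)\sqrt{g^2+gt+t})}$. If $\mu$ is bounded on a class $\calH$, then unweighted $\MC(\calH)$ can be solved in time $f(t,g)n^{O(1+g\,\eta(g))}$.
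\end{cor}

Statement~3 takes the place of the lower bounds. It needs no hypothesis, no closure property, and no computability assumption. It shows that, up to constant factors in the exponent and in the size of the CSP, $\mu$ is the only feature of a nontrivial pattern that matters. Any future algorithm or lower bound for CSP on surfaces transfers to every pattern. Here is one example, where $\cl(k)$ is the infimum of all $\alpha\ge1$ such that $k$-\Clique{} is solvable in time $O(n^\alpha)$.

\begin{cor}\label{cor:clique}
For every nontrivial pattern $H$ and every $g\ge 0$, we have
\[
\mc(H,g)=\Omega\Bigl(\cl\bigl(\bigl\lfloor\sqrt{(g+\mu-1)/238}\bigr\rfloor\bigr)\Bigr).
\]
In particular, if $\cl(k)=\Omega(k)$, then $\mc(H,0)=\Theta(\sqrt{\mu(H)})$ over all nontrivial patterns $H$.
\end{cor}

We do not determine $\csp(g,s)$ itself, and we do not claim that the factor $\eta(g)$ is optimal. This factor gives no gain for planar graphs, and we do not obtain it for weights written in binary.

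\subsection{Our Techniques}

We now state the results from which Theorem~\ref{thm:main} is assembled and indicate where the ideas come from.

\paragraph*{Algorithmic Results}
As in \cite{CdV,FHLM}, we guess the shape of an optimum solution in the dual graph and then search for its best placement. We describe shapes by $\mathbb Z_2$-homology signatures, a tool from the minimum cut algorithms of \cite{CEN,EN}. A shape may have $\Theta(g+t)$ branch vertices. However, Focke et al.~\cite{FHLM} observed that each of them touches one of $\mu$ special regions. They deduced a treewidth bound from this through the diameter. We instead apply the tree--cotree construction behind Eppstein's diameter bound~\cite{Epp00} to a forest with $\mu$ roots. This compresses the whole placement problem to $O(g+\mu)$ variables.

\begin{thm}\label{thm:tocsp}
Let $(G,H)$ be an instance of \MC{} in which $G$ is connected and $H$ has an edge, and let $\mu\ge\max\{1,\mu(H)\}$. In time $f(t,g,\mu)n^{O(1)}$, one can compute at most $f(t,g,\mu)$ valued CSP instances whose least value is the minimum weight of a multicut. Each has a domain of size $O(n^3)$ and a connected subcubic primal graph with at most $2(g+\mu)$ vertices and Euler genus at most $g$.
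\end{thm}

Dynamic programming over a tree decomposition solves a CSP with $s$ variables and genus $g$ with exponent $O(\sqrt{(g+1)s})$. For large $g$ we can do better.

\begin{thm}\label{thm:fastcsp}
Let $s\ge\max\{g,1\}$. CSP on subcubic primal graphs with at most $s$ vertices and Euler genus at most $g$ can be solved in time $f(s)|D|^{O(\eta(g)\sqrt{(g+1)s})}$.
\end{thm}

We use separators to turn the instance into a Boolean array with one constraint per row and one per column. We solve the array problem by the interpolation method from OpenAI's refutation of ETH~\cite{OpenAI}, following the account of Dias and Lima~\cite{DL}. That method, and the form of the saving $\eta$, are not ours. However, the subexponential algorithms known to us cannot be used here as black boxes. They concern $N$ Boolean variables with constraints of bounded arity or, in the version of \cite{KKN}, of arity at most $N^{9/10}$. Our constraints are arbitrary tables that each read a constant fraction of all variables. Appendix~\ref{sec:array} gives a complete proof for this setting.

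\paragraph*{Combinatorial Results}
The hardness proofs of \cite{FHLM} use Ramsey's theorem to extract a clique or a complete tripartite graph from $H$. This loses too much to give a bound in terms of $\mu$. We avoid it by adapting the arrangement of the gadgets to whatever edges $H$ happens to have.

A \emph{tile} in a surface $\Sigma$ is a closed disc with four distinct boundary points, its \emph{corners}, which divide its boundary into four \emph{sides}. A \emph{tiling for} a graph $P$ is a set of tiles that intersect only in common corners and common sides and are organized as follows.
\begin{itemize}
\item There is one tile for each vertex of $P$.
\item For each edge $uv$, there is a nonempty \emph{chain} of further tiles leading from the tile of $u$ to the tile of $v$, where consecutive tiles share a side. No other sides are shared.
\item The two shared sides of each chain tile have a corner in common.
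\end{itemize}
A graph $J$ on the set of corners \emph{supports} the tiling if, in every tile, the ends of each side are adjacent in $J$, and so is at least one pair of opposite corners. We call the four side pairs and one such opposite pair the \emph{five pairs} of the tile.

\begin{thm}\label{thm:tiling}
Let $P$ be a subcubic graph with $s$ vertices embedded in a surface $\Sigma$, and let $\mu(H)\ge84s+1$. Then there is a tiling for $P$ in $\Sigma$ that has at most $16s$ corners and is supported by a projection of $H$.
\end{thm}

\paragraph*{Complexity Results}
We fill each tile with the grid gadget of Marx~\cite{Marx}. By the refined analysis in \cite{FHLM}, the gadget works as soon as the five pairs of its tile are separated.

\begin{thm}\label{thm:fromcsp}
Let $H$ be a nontrivial pattern and let $P$ be a subcubic graph with $s$ vertices embedded in a surface $\Sigma$. Given a CSP instance with primal graph $P$, one can compute in time $f(H,P,\Sigma)|D|^{O(1)}$ an unweighted instance $(G,H)$ and an integer $\lambda$ such that a multicut of size at most $\lambda$ exists if and only if the CSP instance is satisfiable. Either of the following can be guaranteed:
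\begin{enumerate}
\item $G$ embeds in $\Sigma$, provided that $\mu(H)\ge84s+1$;
\item $G$ embeds in an orientable surface of Euler genus at most $35s$.
\end{enumerate}
\end{thm}

\subsection{Proof of Main Results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
As $H$ is nontrivial, we have $1\le\mu\le t$. It suffices to compute the optimum weight. Indeed, an edge $e$ lies in an optimum solution exactly if deleting it lowers the optimum by its weight, so $O(n^2)$ such computations yield a solution. We may treat the components of $G$ separately, because passing to an induced subgraph of $H$ does not increase the distance to extended bicliques. Apply Theorem~\ref{thm:tocsp} to each component that contains a demand, and let $s=2(g+\mu)$. Note that $(g+1)s=\Theta(g^2+g\mu+\mu)$.

For statement~1, solve the resulting instances with Proposition~\ref{prop:dp} below. If $G$ is unweighted, then the optimum is at most $n$. By Lemma~\ref{lem:sums} below, it can be found by solving $f(t,g)(n+1)$ CSP instances with the same primal graphs and domains of size $n^{O(1)}$. This gives the upper bound in statement~3 and, with Theorem~\ref{thm:fastcsp}, statement~2.

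For the lower bound in statement~3, let $P$ be subcubic with Euler genus at most $g$ and $s'\le(g+\mu-1)/119$ vertices. Since $119=84+35$, we have $\mu\ge84s'+1$ or $g\ge35s'$. In either case, Theorem~\ref{thm:fromcsp} reduces CSP on $P$ to unweighted $\MC(H)$ on graphs of Euler genus at most $g$. For fixed $H$ and $g$ there are finitely many choices of $P$, so the running time of the reduction is a polynomial in $|D|$ of universally bounded degree.
\end{proof}

Corollary~\ref{cor:classes} follows from statement~2, as trivial patterns are polynomial-time solvable.

\begin{proof}[Proof of Corollary~\ref{cor:clique}]
We use the standard encoding of $k$-\Clique{} as a CSP on the $k\times k$ grid. Each variable is a pair $(u,v)$ of vertices, with $u=v$ on the diagonal and $uv$ an edge elsewhere. Horizontal neighbors must agree on $u$ and vertical neighbors on $v$. Splitting each variable of degree $4$ into two equal copies gives a planar subcubic primal graph with at most $2k^2$ vertices. Hence $\cl(k)=O(\csp(0,2k^2))$, and the claims follow from statements~3 and~1 of Theorem~\ref{thm:main}.
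\end{proof}

\section{Algorithmic Results}

After collecting some tools in Section~\ref{sec:pre}, we prove Theorem~\ref{thm:tocsp} in Sections~\ref{sec:templates} and~\ref{sec:compress} and Theorem~\ref{thm:fastcsp} in Section~\ref{sec:fast}.

\subsection{Prerequisites}\label{sec:pre}

A connected graph of Euler genus $g$ has a cellular embedding in a surface of Euler genus $g$, and one can be found in time $f(g)n^{O(1)}$~\cite{Mohar,MT}. By adding chords inside faces, we can extend a cellular embedding so that every facial walk has length at most $3$. We call this \emph{triangulating}. It may create loops and parallel edges, and it increases the size by a constant factor. The \emph{cycle rank} of a multigraph is the dimension of its cycle space over $\F_2$.

\begin{prop}[\cite{DV,Epp03}]\label{prop:planarize}
A graph with $s$ vertices and Euler genus at most $g$ becomes planar after the deletion of some $O(\sqrt{gs})$ vertices.
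\end{prop}

\begin{prop}[Lipton and Tarjan~\cite{LT}]\label{prop:lt}
Let $m\ge1$, and consider a planar graph with $s$ vertices and nonnegative vertex weights of total $W$. One can delete $O(\sqrt{ms})$ vertices so that every remaining component has weight at most $W/m$.
\end{prop}

Planar graphs with $s$ vertices have treewidth $O(\sqrt s)$. By Proposition~\ref{prop:planarize}, graphs of Euler genus $g$ therefore have treewidth $O(\sqrt{(g+1)s})$. Standard dynamic programming~\cite{BB} gives the following.

\begin{prop}\label{prop:dp}
The value of a valued CSP instance whose primal graph has at most $s$ vertices and Euler genus at most $g$ can be computed in time $f(s)|D|^{O(\sqrt{(g+1)s})}$.
\end{prop}

Small costs can be moved into the domain.

\begin{lem}\label{lem:sums}
Given a valued CSP instance with a connected subcubic primal graph and an integer $k\ge0$, one can construct a CSP instance with the same primal graph that is satisfiable if and only if the value is at most $k$. Its domain has size $|D|^4(k+1)^4$, and the construction takes time polynomial in $k$ and the input size.
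\end{lem}
\begin{proof}
Fix a rooted spanning tree and charge each cost function to one of its variables. In the new instance, a variable $v$ records its old value, a number $\sigma_v\in\{0,\dots,k\}$, copies of the old values of its neighbors, and a copy of $\sigma_u$ for each child $u$. The binary constraints say that all copies are correct. The unary constraint says that $\sigma_v$ equals the costs charged to $v$ plus the numbers of its children. Then the number at the root is the total cost.
\end{proof}

\subsection{Templates for Multicuts}\label{sec:templates}

Let $(G,H)$ and $\mu$ be as in Theorem~\ref{thm:tocsp}. The bounds to be proved are monotone in $g$, so we may suppose that $G$ is cellularly embedded in a surface of Euler genus exactly $g$. We triangulate $G$ with edges of weight $0$, which does not change the optimum. The dual graph $G^*$ is then subcubic. We identify its edges with those of $G$, and we call an edge set \emph{closed} if it has even degree at every vertex of $G^*$.

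By Euler's formula, the face boundaries span a subspace of codimension $g$ in the cycle space of $G$. Choose elements $Z_1,\dots,Z_g$ that extend them to a spanning set. Fix a terminal $v_0$ and, for every terminal $v$, a $v_0v$-path $Q_v$. The \emph{signature} $\sig(A)\in\F_2^{g+t}$ of an edge set $A$ lists the parities of $|A\cap Z_1|,\dots,|A\cap Z_g|$ and of $|A\cap E(Q_v)|$ for $v\in V(H)$. The signature of a walk in $G^*$ is the sum of the signatures of its edges. Write $\delta(U)$ for the set of edges with exactly one end in $U\subseteq V(G)$. The cut space is the orthogonal complement of the cycle space, so we have the following.
\begin{itemize}
\item[$(*)$] A set $A$ has the form $\delta(U)$ if and only if it is closed and the first $g$ coordinates of $\sig(A)$ vanish. If $U$ is chosen with $v_0\notin U$, then the coordinate of a terminal $v$ is $1$ exactly if $v\in U$.
\end{itemize}

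A \emph{template} is a multigraph $K$ without isolated vertices whose edges carry labels from $\F_2^{g+t}$. It is \emph{valid} if every $uv\in E(H)$ has a \emph{witness}: an element of the cycle space of $K$ whose label sum is zero in the first $g$ coordinates and differs in the coordinates of $u$ and $v$. A \emph{realization} maps the vertices of $K$ to vertices of $G^*$. It maps each edge to a walk between the images of its ends whose signature is the label of the edge. Its \emph{cost} is the total weight of these walks, counted with multiplicity.

\begin{lem}\label{lem:sound}
The edges used by a realization of a valid template form a multicut.
\end{lem}
\begin{proof}
Let $uv\in E(H)$, and add modulo $2$ the walks belonging to a witness for $uv$. The result is closed, and its signature is the label sum of the witness. By $(*)$, it is a cut separating $u$ from $v$.
\end{proof}

We call $K$ \emph{dominated} if there are a simple graph $K^+$ of Euler genus at most $g$ and a set $Z\subseteq V(K^+)$ with $1\le|Z|\le\mu$ such that $K^+-Z$ is the simple graph underlying $K$, and every vertex of $K$ has a neighbor in $Z$.

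\begin{lem}\label{lem:complete}
Some valid dominated template with at most $3(g+t)$ edges has a realization whose cost is the minimum weight of a multicut.
\end{lem}
\begin{proof}
Let $S$ be a minimum-weight multicut that is inclusionwise minimal, and call the components of $G\setminus S$ \emph{regions}. By minimality, each edge of $S$ joins two distinct regions that contain the two ends of an edge of $H$. As $G$ is connected and $S\ne\emptyset$, every region contains a terminal.

Let $S^*$ be the subgraph of $G^*$ formed by $S$. A facial walk cannot change its region exactly once, so all degrees in $S^*$ are $2$ or $3$. Obtain $K$ by suppressing the vertices of degree $2$, keeping one vertex with a loop for each component that is a cycle. Label each edge of $K$ with the signature of the walk it replaces. These walks form a realization whose cost is the weight of $S$. If $uv\in E(H)$ and $U$ is the region of $u$, then $\delta(U)$ is a closed subset of $S$ and yields a witness. Hence $K$ is valid.

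Next we bound the size of $K$. By $(*)$, a closed subset of $S$ with signature $0$ equals $\delta(U)$ for a set $U$ without terminals. Such a set $U$ is a union of regions and is therefore empty. Thus $\sig$ is injective on the cycle space of $S^*$, and $K$ has cycle rank at most $g+t$. Each component of $K$ is cubic or a single loop, so its cycle rank is at least a third of its number of edges. This gives $|E(K)|\le3(g+t)$.

It remains to show that $K$ is dominated. We start with the observation from \cite{FHLM}. Let $|X|\le\mu$ be such that $H-X$ consists of a complete bipartite graph with sides $B_1,B_2$ and a set $I$ of isolated vertices. Call a region \emph{special} if it meets $X$. The terminals of any other region all lie in $B_1\cup I$ or all lie in $B_2\cup I$, and both sets are independent in $H$. A vertex of degree $3$ in $S^*$ is a face of $G$ whose corners lie in three distinct regions, any two of which contain adjacent terminals. Hence one of the three is special.

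Now draw $S^*$ and $G\setminus S$ together in the surface; the two drawings are disjoint. Join each vertex of degree $3$ in $S^*$, inside its face, to a corner that lies in a special region. Contract each special region to a vertex and delete the other regions. Let $Z$ be the set of contracted vertices, or a single new vertex if there are none. Suppress vertices of $S^*$ as before and remove loops and parallel edges. The loop components of $K$ have become isolated vertices, and we attach them to $Z$ by pendant edges. The result is the required graph $K^+$.
\end{proof}

\subsection{Compression to Few Variables}\label{sec:compress}

\begin{lem}\label{lem:bags}
Let $K$ be dominated. Then there are a connected subcubic multigraph $Y$ of Euler genus at most $g$ and cycle rank at most $g+\mu-1$, and a \emph{bag} of at most three vertices of $K$ for each node of $Y$, with the following properties. The ends of each edge of $K$ lie in a common bag, and the nodes whose bags contain a given vertex induce a nonempty connected subgraph of $Y$.
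\end{lem}
\begin{proof}
Take $K^+$ and $Z$ from the definition. We may suppose that $K^+$ is connected, as its components can be joined by bridges between vertices of $Z$ without increasing the Euler genus. Embed it cellularly in a surface of Euler genus $g'\le g$ and triangulate. Let the result have $n_0$ vertices, $n_1$ edges, and $n_2$ faces. For each vertex of $K$, choose one edge joining it to $Z$. These edges form a forest $F$ with $n_0-|Z|$ edges. Let $Y$ be the dual graph without the edges dual to $F$. The bag of a face consists of the vertices of $K$ on its boundary.

The graph $Y$ is subcubic and embedded in the same surface. It is connected because $F$ contains no cycle. By Euler's formula, its cycle rank is
\[
n_1-(n_0-|Z|)-n_2+1=g'+|Z|-1.
\]
Every edge lies on a face, which gives the first property. A vertex $v$ of $K$ is incident to exactly one edge of $F$. Turning once around $v$, starting just after this edge and stopping just before it, we visit all faces at $v$ and cross no edge of $F$. This gives the second property.
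\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tocsp}]
Enumerate the valid dominated templates $K$ with at most $3(g+t)$ edges, and find for each the structure of Lemma~\ref{lem:bags}. This takes time $f(t,g,\mu)$. By Lemmas~\ref{lem:sound} and~\ref{lem:complete}, the least cost of a realization of one of them is the optimum.

The least weight of a walk in $G^*$ with given ends and given signature is a distance in the graph on $V(G^*)\times\F_2^{g+t}$ in which traversing an edge adds its signature to the second coordinate. All these distances can be computed in time $f(t,g)n^{O(1)}$. Thus the least cost of a realization of $K$ is the value of a valued CSP instance with variables $V(K)$, domain $V(G^*)$, and one cost function per edge of $K$.

We transfer this instance to $Y$. Each node of $Y$ becomes a variable that assigns values to the vertices in its bag, so the domain has size $O(n^3)$. Adjacent nodes must agree on their common vertices. Each old cost function is placed at one node whose bag contains its variables. By Lemma~\ref{lem:bags}, the value is unchanged.

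Finally, apply the following rules as long as possible. Absorb a loop into the unary cost of its node. Merge parallel edges by adding their costs. Eliminate a node with one or two neighbors by minimizing over its value, which produces a cost function on these neighbors. Each step takes polynomial time and preserves the value and connectivity. No step increases the maximum degree, the genus, or the cycle rank. We end with a single vertex or a simple cubic graph. A connected cubic graph of cycle rank $\rho$ has $2(\rho-1)$ vertices, so at most $2(g+\mu)$ variables remain.
\end{proof}

\subsection{Faster Constraint Satisfaction on Surfaces}\label{sec:fast}

Let $A=[d]^d$ and $m=|A|=d^d$. An \emph{array} is an element $x\in\{0,1\}^{A\times A\times[L]}$. We view it as an $m\times m$ matrix with $L$ bits in each cell, so it has $N=m^2L$ bits in total. The following result is proved in Appendix~\ref{sec:array}.

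\begin{thm}\label{thm:array}
Let $d$ be larger than a universal constant. Suppose that we are given truth tables of functions $R_a,C_b\colon\{0,1\}^{A\times[L]}\to\{0,1\}$ for all $a,b\in A$. Then we can count the arrays in which every row $a$ satisfies $R_a$ and every column $b$ satisfies $C_b$ in time $f(d)\,2^{O(N(\log d)^{3/2}/\sqrt d)}$. The constant in the exponent is universal.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:fastcsp}]
We may suppose that $|D|\ge2$. If $g$ is below a universal constant, then Proposition~\ref{prop:dp} suffices. Otherwise, let $d$ be the largest integer with $d^{3d}\le g$. Then $m^3\le g$ and $d=\Theta(\log g/\log\log g)$, so $(\log d)^{3/2}/\sqrt d=O(\eta(g))$. All choices in the next two steps depend only on the primal graph $P$ and can be made by exhaustive search.

\emph{Rows.} Let $E_1$ consist of the edges incident to the vertex set from Proposition~\ref{prop:planarize}. Then $P\setminus E_1$ is planar. Give each vertex a weight equal to its number of incident edges in $E_1$. The total weight is $W=O(\sqrt{gs})$. Apply Proposition~\ref{prop:lt} to $P\setminus E_1$, and let $E_2$ consist of the edges incident to the resulting vertex set. Then
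\[
|E_2|=O(\sqrt{ms})=O(\sqrt{gs}/m),
\]
because $m^3\le g$. Set $E'=E_1\cup E_2$. Every component of $P\setminus E'$ has weight at most $W/m+3$. Distribute these components among $m$ \emph{parts}, indexed by $A$, always adding the next one to a lightest part. Each part gets weight at most $2W/m+3$. Hence each part contains at most
\[
h=\lceil2W/m\rceil+3+2|E_2|=O(\sqrt{gs}/m)
\]
ends of edges of $E'$.

\emph{Columns.} Greedily color $E'$ with $2h$ colors so that two edges with ends in a common part get different colors. Distribute the colors evenly among the $m$ columns. If $e\in E'$ belongs to column $b$ and its end $u$ lies in part $a$, then reserve $\lceil\log|D|\rceil$ bits of the cell $(a,b)$ for a value of $u$. A cell receives at most $2\lceil2h/m\rceil$ ends, so we can take $L=2\lceil2h/m\rceil\lceil\log|D|\rceil$. Since $m^2\le g\le\sqrt{gs}$, this gives
\[
N=O\bigl((mh+m^2)\log|D|\bigr)=O(\sqrt{gs}\log|D|).
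\]

\emph{Tables.} Let $C_b$ accept a column if, for each of its edges, the two stored values satisfy the constraint of that edge. Let $R_a$ accept a row if some assignment to part $a$ agrees with all values stored in the row and satisfies the constraints of $P\setminus E'$ within the part, including the unary ones. Unreserved bits are ignored. The CSP instance is satisfiable if and only if some array is accepted by all rows and columns.

Each table has $2^{N/m}$ entries. As $P\setminus E'$ is planar, Proposition~\ref{prop:dp} computes an entry in time $f(s)|D|^{O(\sqrt s)}$, and $\sqrt s\le\sqrt{gs}/m$. So all tables are found in time $f(s)|D|^{O(\sqrt{gs}/m)}$. This is dominated by the time $f(s)|D|^{O(\eta(g)\sqrt{gs})}$ for applying Theorem~\ref{thm:array}.
\end{proof}

\section{Combinatorial Results}

In this section we prove Theorem~\ref{thm:tiling}. We first find linearly many triangles in a projection of $H$. The four small graphs in the proof also underlie the argument in \cite{FHLM} that nontrivial patterns project to a triangle.

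\begin{lem}\label{lem:triangles}
Every nontrivial pattern has the triangle as a projection. Every graph $H$ has a projection containing at least $(\mu(H)-1)/6$ vertex-disjoint triangles.
\end{lem}
\begin{proof}
Call $K_3$, $P_4$, $P_3+K_2$, and $3K_2$ the \emph{obstructions}, where $P_i$ is the path on $i$ vertices. Each of them projects to a triangle. In $P_4$, identify the two ends. In $P_3+K_2$, identify the two ends of the path with the two ends of the edge. In $3K_2$, one identification gives $P_3+K_2$.

We claim that a graph without induced obstructions is a trivial pattern. It is bipartite, since a shortest odd cycle is a triangle or contains an induced $P_4$. Each component with an edge is complete bipartite, since two nonadjacent vertices on opposite sides would be joined by a shortest path containing an induced $P_4$. There are at most two such components, and if there are two, then both are single edges. This proves the claim and the first statement.

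Now take a maximal family of vertex-disjoint induced obstructions in $H$, say $\nu$ of them. Deleting their at most $6\nu$ vertices leaves a trivial pattern, which has distance at most $1$ to extended bicliques. Hence $\mu(H)\le6\nu+1$. Projecting each obstruction separately gives $\nu$ disjoint triangles.
\end{proof}

We know nothing about the edges between these triangles. The next two lemmas rest on the fact that any two vertices are adjacent or can be identified, and that either outcome is useful. All identifications below are between nonadjacent vertices, so adjacent vertices remain adjacent. The merged vertex keeps both names.

\begin{lem}\label{lem:grow}
Let $uv$ be an edge and $xyz$ a triangle disjoint from it. By identifying at most one vertex of the triangle with $u$ and at most one with $v$, we can make one of its remaining vertices adjacent to both $u$ and $v$.
\end{lem}
\begin{proof}
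If $u$ is nonadjacent to a vertex of the triangle, say $z$, then identify $u$ with $z$. In any case, $u$ is now adjacent to $x$ and $y$. If $v$ is adjacent to $x$, then $x$ is as required. Otherwise, identify $v$ with $x$, and $y$ is as required.
\end{proof}

A \emph{ladder} is a sequence of ordered pairs of adjacent vertices, called \emph{rungs}. In each \emph{step}, one entry of the current rung is replaced by a vertex that has not occurred before and is adjacent to both entries of the current rung.

\begin{lem}\label{lem:ladder}
Let $\ell r$ and $\ell'r'$ be two edges, and suppose that these edges and three triangles are pairwise vertex-disjoint. By identifications among their vertices that keep $\ell,r,\ell',r'$ distinct, we can obtain a ladder from $(\ell,r)$ to $(\ell',r')$ with at most five steps. It has at most three vertices besides $\ell,r,\ell',r'$, and these come from the triangles.
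\end{lem}
\begin{proof}
Apply Lemma~\ref{lem:grow} three times to get a vertex $a$ adjacent to $\ell$ and $r$, a vertex $b$ adjacent to $a$ and $r$, and a vertex $c$ adjacent to $a$ and $b$. Start the ladder with $(\ell,r),(a,r),(a,b)$ and distinguish three cases.
\begin{itemize}
\item If $c$ is not adjacent to $\ell'$, then identify them and append $(\ell',b)$. If $b$ is now adjacent to $r'$, then append $(\ell',r')$; otherwise identify $b$ with $r'$.
\item If $c$ is adjacent to $\ell'$ but not to $r'$, then identify $c$ with $r'$ and append $(a,r')$. If $a$ is now adjacent to $\ell'$, then append $(\ell',r')$; otherwise identify $a$ with $\ell'$.
\item If $c$ is adjacent to both, then append $(c,b)$. If $b$ is adjacent to $r'$, then append $(c,r')$; otherwise identify $b$ with $r'$. Finally, append $(\ell',r')$.
\end{itemize}
In each case, the ladder ends in $(\ell',r')$ after at most five steps.
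\end{proof}

Lemma~\ref{lem:ladder} lets us prescribe which end of one edge is matched with which end of the other. This is what allows us to stay within the given surface.

\begin{proof}[Proof of Theorem~\ref{thm:tiling}]
By Lemma~\ref{lem:triangles}, we may start from a projection of $H$ with $14s$ disjoint triangles. We use each triangle at most once.

Replace each vertex of $P$ by a small tile whose at most three edges leave through different sides. Thicken each edge into a band that has these sides as its ends. We do this so that different bands meet only in corners. The two remaining boundary arcs of a band are its \emph{banks}. For each vertex tile, take one triangle and apply Lemma~\ref{lem:grow} to one of its edges and a second triangle. This yields a $4$-cycle with a chord. Place its vertices at the corners of the tile, in cyclic order.

Now consider the bands one by one. Let a band have ends $\ell r$ and $\ell'r'$, where $\ell$ and $\ell'$ lie on the same bank. Use three triangles to obtain a ladder from $(\ell,r)$ to $(\ell',r')$ by Lemma~\ref{lem:ladder}. Place the first entries of the rungs in order along one bank and the second entries along the other, and draw the rungs across the band. This cuts the band into at most five discs. Each is bounded by two rungs with a common end and by an arc of a bank, and the ends $p,q$ of this arc are adjacent. Apply Lemma~\ref{lem:grow} to $pq$ and another triangle, and place the new vertex in the interior of the arc. The disc is now a tile. The ends of each of its sides are adjacent, and so are its opposite corners $p$ and $q$. These tiles form the chain of the edge.

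We never identify two vertices that have already been placed, so distinct corners are distinct vertices. As $|E(P)|\le3s/2$, we use at most $2s+8|E(P)|\le14s$ triangles and create at most $4s+8|E(P)|\le16s$ corners. Deleting all other vertices gives a projection of $H$ that supports the tiling.
\end{proof}

\section{Lower Bounds}

It remains to prove Theorem~\ref{thm:fromcsp}. We recall the gadget in Section~\ref{sec:gadget}, place it in the tiles in Section~\ref{sec:fill}, and add the terminals in Section~\ref{sec:attach}.

\subsection{Grid Gadgets}\label{sec:gadget}

A \emph{$\Delta$-gadget} is a weighted plane graph whose outer face contains distinct vertices
\[
UL,\;u_1,\dots,u_{\Delta+1},\;UR,\;r_1,\dots,r_{\Delta+1},\;DR,\;d_{\Delta+1},\dots,d_1,\;DL,\;\ell_{\Delta+1},\dots,\ell_1
\]
in this cyclic order. The vertices $UL,UR,DR,DL$ are its corners. An edge set is a \emph{good cut} if it separates every pair of corners except possibly $UR$ and $DL$. It \emph{represents} $(x,y)\in[\Delta]^2$ if its removal leaves exactly four components, which contain the following sets, respectively:
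\begin{align*}
&\{UL,u_1,\dots,u_y,\ell_1,\dots,\ell_x\}, &&\{UR,u_{y+1},\dots,u_{\Delta+1},r_1,\dots,r_x\},\\
&\{DL,d_1,\dots,d_y,\ell_{x+1},\dots,\ell_{\Delta+1}\}, &&\{DR,d_{y+1},\dots,d_{\Delta+1},r_{x+1},\dots,r_{\Delta+1}\}.
\end{align*}

\begin{lem}[Marx~\cite{Marx}; in this form Focke et al.~{\cite[Section~4.2]{FHLM}}]\label{lem:gadget}
For every $\Delta$, there is an integer $W^*$ with the following property. Given a nonempty set $R\subseteq[\Delta]^2$, one can construct in time $\Delta^{O(1)}$ a $\Delta$-gadget $G_R$ with integer weights bounded by $\Delta^{O(1)}$ such that
\begin{enumerate}
\item every pair in $R$ is represented by an edge set of weight $W^*$, and
\item every good cut has weight at least $W^*$, and if equality holds, then it represents a pair in $R$.
\end{enumerate}
\end{lem}

\subsection{Filling a Tiling}\label{sec:fill}

\begin{lem}\label{lem:fill}
Suppose that we are given a supported tiling for $P$ in $\Sigma$ and a CSP instance with primal graph $P$. In polynomial time, one can construct an integer $\lambda$ and a graph $G_0$ in $\Sigma$ with polynomially bounded integer weights that contains the corners as vertices and has the following properties.
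\begin{enumerate}
\item If the instance is satisfiable, then an edge set of weight at most $\lambda$ separates all corners from each other.
\item If an edge set of weight at most $\lambda$ separates the five pairs of every tile, then the instance is satisfiable.
\end{enumerate}
\end{lem}
\begin{proof}
Let $D=[\Delta]$. We may suppose that every constraint allows at least one tuple; otherwise we use $\lambda=-1$. Orient each side of the tiling arbitrarily and mark $\Delta+1$ \emph{connectors} on it. We draw a gadget $G_R$ in every tile, with $R$ to be specified. Its distinguished vertices are placed on the corners and connectors, with $UL$ and $DR$ on the opposite corners that form one of the five pairs. Let $G_0$ be the union of the gadgets, keeping their edge sets disjoint. Let $\lambda$ be $W^*$ times the number of tiles.

A cut representing $(x,y)$ gives each side of the tile a \emph{value} in $[\Delta]$, namely the number of its connectors that stay with its tail. These connectors form an initial segment of the side. Two opposite sides have values $x$ or $\Delta+1-x$, depending on their orientations, and the other two have values $y$ or $\Delta+1-y$.

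For the tile of a vertex $v$, let $R$ consist of the pairs $(a,a)$ with $a$ allowed at $v$. Then the value of each side is a known bijective function of $a$. In a chain tile, the two shared sides have a common corner. So one value is a bijective function of $x$ and the other of $y$, and we can choose $R$ to impose any relation between the two values. In the chain of an edge $uv$, we impose equality in all tiles but the last. In the last one, we impose the constraint of $uv$, translated by the bijections at the two vertex tiles. The CSP instance is then satisfiable if and only if we can choose a pair from the set $R$ of each tile so that every shared side gets the same value from both its tiles.

Given such a choice, take in each gadget an edge set of weight $W^*$ that represents the chosen pair. Assign every vertex of a gadget to the corner in its component. Two gadgets that share a connector assign it to the same corner. Hence the assignment is well defined on $G_0$, and the ends of every uncut edge are assigned to the same corner. This proves the first property.

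Conversely, let an edge set of weight at most $\lambda$ separate the five pairs of every tile. Its restriction to each gadget is a good cut. By Lemma~\ref{lem:gadget} and the choice of $\lambda$, each restriction has weight exactly $W^*$ and represents an allowed pair. If a shared side got two different values, then some connector would be joined to the tail of the side in one gadget and to its head in the other. This is impossible, because the ends of the side are separated.
\end{proof}

\subsection{Attaching the Demand Pattern}\label{sec:attach}

\begin{proof}[Proof of Theorem~\ref{thm:fromcsp}]
Suppose first that $\mu(H)\ge84s+1$. Take a tiling and a supporting projection $J$ of $H$ from Theorem~\ref{thm:tiling}, and construct $G_0$ and $\lambda$ by Lemma~\ref{lem:fill}. The two properties in that lemma show that $(G_0,J)$ has a multicut of weight at most $\lambda$ if and only if the CSP instance is satisfiable.

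We pass from $J$ to $H$ as in \cite{FHLM}. Each vertex $p$ of $J$ arises from an independent set $I_p$ of $H$, and $pq\in E(J)$ exactly if $H$ has an edge between $I_p$ and $I_q$. Attach every terminal in $I_p$ to $p$ by a pendant edge of weight $\lambda+1$, and add the remaining terminals as isolated vertices. A solution of weight at most $\lambda$ cuts no pendant edge, so the answer is unchanged. Finally, replace each edge of weight $w$ by $w$ paths of length two. The resulting unweighted graph still embeds in $\Sigma$.

For the second guarantee, embed $P$ in an orientable surface with at most $|E(P)|\le3s/2$ handles. Apply Theorem~\ref{thm:tiling} to the complete tripartite graph with parts of size $84s+1$. Its distance to extended bicliques is at least $84s+1$, since deleting fewer vertices leaves a triangle. All its projections are $3$-colorable. We thus obtain a tiling with at most $16s$ corners and a $3$-coloring of the corners in which each of the five pairs of every tile gets two different colors.

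Construct $G_0$ and $\lambda$, and identify all corners of the same color, as in \cite{CCMM,FHLM}. Each identification needs at most one more handle, so the Euler genus of the surface becomes at most $3s+32s=35s$. An edge set that separates all corners in $G_0$ separates the three resulting vertices. An edge set that separates these three vertices separates the five pairs of every tile in $G_0$. So we have an equivalent instance whose demand graph is a triangle. By Lemma~\ref{lem:triangles}, the triangle is a projection of $H$, and we pass to $H$ as before.
\end{proof}

\appendix

\section{Interpolation for Row and Column Constraints}\label{sec:array}

This appendix proves Theorem~\ref{thm:array}. The plan is that of OpenAI's interpolation algorithm~\cite{OpenAI}, as described in \cite{DL}. The inputs of the constraints are deformed by a polynomial matrix. At special points, the deformed problem splits into small groups that interact only through a few linear measurements. The original count is then recovered by interpolation with multiplicities.

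We need a deformation whose size depends on $d$ but not on $L$, and we construct one explicitly in Section~\ref{sec:deform}. We claim no priority for it, as it may be a variant of those used to refute ETH. Section~\ref{sec:count} gives the algorithm. No result of \cite{OpenAI,DL} is used without proof.

\subsection{The Deformation}\label{sec:deform}

All matrices in this section have rows and columns indexed by $A\times A$, where $A=[d]^d$ and $m=|A|$. We write $\theta$ for an indeterminate.

\begin{lem}\label{lem:deform}
For every $d\ge2$, one can compute a matrix $M$ over $\Q[\theta]$, a matrix $\Pi$ over $\Q$, and pairwise coprime nonconstant polynomials $\psi_1,\dots,\psi_d\in\Q[\theta]$ with the following properties.
\begin{enumerate}
\item $M(1)$ is the identity, and all entries of $M$ have degree at most $\varepsilon\sum_i\deg\psi_i$, where $\varepsilon=\Theta(\sqrt{(\log d)/d})$.
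\item The set $\{\Pi\xi:\xi\in\{0,1\}^{A\times A}\}$ has at most $2^{O(m^2(\log d)/d)}$ elements.
\item For each $i\in[d]$, one can compute matrices $B,E,V$ over $\Q[\theta]$ with $M=B+E\Pi+\psi_iV$ such that the entry of $B$ in position $((a,b),(a',b'))$ is zero unless $a'_i=b_i$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\sigma_i$ be the permutation matrix that exchanges $a_i$ and $b_i$ in the index $(a,b)$. These matrices are commuting symmetric involutions. For $U\subseteq[d]$, let
\[
\Pi_U=\prod_{i\in U}\frac{\mathrm{Id}-\sigma_i}2\;\prod_{i\notin U}\frac{\mathrm{Id}+\sigma_i}2 .
\]
The $\Pi_U$ are orthogonal projections onto mutually orthogonal subspaces, and their sum is the identity. The exchange on $\Q^{[d]\times[d]}$ has a $(-1)$-eigenspace of dimension $d(d-1)/2$ and a $(+1)$-eigenspace of dimension $d(d+1)/2$. Hence $\operatorname{rank}(\Pi_U)/m^2$ is the probability of obtaining $U$ when every $i\in[d]$ is included independently with probability $(d-1)/(2d)$.

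By the prime number theorem, there is an integer $\kappa\ge2$ such that $(\kappa,2\kappa]$ contains distinct primes $k_1,\dots,k_d$. These are odd. The polynomials $\psi_i=(\theta^{k_i}+1)/(\theta+1)$ are distinct cyclotomic polynomials, so they are pairwise coprime, and $\sum_i\deg\psi_i\ge d\kappa$.

Write $k(U)=\sum_{i\in U}k_i$, let $\bar k$ be its expectation, and let $\gamma=2\kappa\sqrt{d\ln d}$. Call $U$ \emph{typical} if $|k(U)-\bar k|\le\gamma$. Define
\[
e(U)=\begin{cases}k(U)-\lceil\bar k-\gamma-2\kappa\rceil&\text{if }|k(U)-\bar k|\le\gamma+2\kappa,\\0&\text{otherwise,}\end{cases}
\]
and
\[
M=\sum_{U}\theta^{e(U)}\Pi_U,\qquad\Pi=\sum_{U\text{ not typical}}\Pi_U .
\]

The first property holds because $0\le e(U)\le2\gamma+4\kappa$ and $(2\gamma+4\kappa)/(d\kappa)=\Theta(\sqrt{(\log d)/d})$.

For the second property, Hoeffding's inequality gives
\[
\operatorname{rank}\Pi\le m^2\cdot2\exp\bigl(-2\gamma^2/(4\kappa^2d)\bigr)=2m^2/d^2 .
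\]
The matrix $\Pi$ is an orthogonal projection with entries in $2^{-d}\mathbb Z$. So for a Boolean vector $\xi$, every coordinate of $\Pi\xi$ lies in $2^{-d}\mathbb Z$ and has absolute value at most $\|\xi\|_2\le m$. This leaves $2^{O(d\log d)}$ values per coordinate. A vector in the image of $\Pi$ is determined by a fixed set of $\operatorname{rank}\Pi$ coordinates, and the bound follows.

For the third property, fix $i$ and pair each set $U\not\ni i$ with $U'=U\cup\{i\}$:
\[
M=\sum_{U\not\ni i}\theta^{e(U)}(\Pi_U-\Pi_{U'})+\sum_{U\not\ni i}\bigl(\theta^{e(U)}+\theta^{e(U')}\bigr)\Pi_{U'} .
\]
Let $B$ be the first sum. The matrix $\Pi_U-\Pi_{U'}$ is $\sigma_i$ times a polynomial in the $\sigma_j$ with $j\ne i$. Hence its nonzero entries satisfy $a'_i=b_i$. Now consider a term of the second sum. If $U'$ is typical, then both $U$ and $U'$ fall under the first case in the definition of $e$. So $e(U')=e(U)+k_i$, and the coefficient $\theta^{e(U)}(1+\theta^{k_i})$ is divisible by $\psi_i$. These terms form $\psi_iV$. If $U'$ is not typical, then $\Pi_{U'}=\Pi_{U'}\Pi$. These terms form $E\Pi$.
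\end{proof}

\subsection{The Counting Algorithm}\label{sec:count}

\begin{proof}[Proof of Theorem~\ref{thm:array}]
Take the objects from Lemma~\ref{lem:deform}, with $d$ large enough that $\varepsilon\le1$. A matrix acts on an array by acting on each of its $L$ layers separately. We count arithmetic operations in $\Q[\theta]$ and suppress factors of the form $f(d)N^{O(1)}$ until the end.

Let $R(x)$ be the product of the functions $R_a$, each applied to its row of $x$. Extend each $C_b$ to a multilinear polynomial, and let $C$ be the product of these polynomials, each applied to its column. As the columns are disjoint, $C$ is multilinear in $N$ variables. Define
\[
\Gamma(\theta)=\sum_{x\in\{0,1\}^N}R(x)\,C(Mx).
\]
The number we seek is $\Gamma(1)$. Let $q=\lfloor\varepsilon N\rfloor+1$. Then $\deg\Gamma\le N\varepsilon\sum_i\deg\psi_i<q\sum_i\deg\psi_i$. By the Chinese remainder theorem, it suffices to compute $\Gamma$ modulo $\psi_i^q$ for each $i$. Fix $i$ and write $M=B+E\Pi+\psi_iV$.

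\emph{Removing the term $\psi_iV$.} For a set $O$ of bit positions, let $\partial_O$ be the partial derivative with respect to these positions, and let $x^O=\prod_{o\in O}x_o$. Multilinearity gives
\[
C(Mx)=\sum_O\psi_i^{|O|}\,(Vx)^O\,(\partial_OC)(Bx+E\Pi x).
\]
Modulo $\psi_i^q$, only the sets with $|O|<q$ remain. Their number is
\[
\Lambda=\sum_{j\le\varepsilon N}\binom Nj\le(e/\varepsilon)^{\varepsilon N}=2^{O(N(\log d)^{3/2}/\sqrt d)}.
\]
For such a set $O$, the expression $(Vx)^O$ is a product of fewer than $q$ linear forms. On Boolean arrays it therefore equals $\sum_{|O'|<q}c_{O,O'}x^{O'}$ for some $c_{O,O'}\in\Q[\theta]$. Multiplying in one form at a time and using $x_o^2=x_o$, we find all these coefficients with $\Lambda^2$ operations. It remains to compute the $\Lambda^2$ sums
\[
\Gamma_{O,O'}=\sum_xx^{O'}R(x)\,(\partial_OC)(Bx+E\Pi x).
\]

\emph{Splitting into groups.} Let $\mathcal Y=\{\Pi x:x\in\{0,1\}^N\}$. This set is the $L$-th power of the set in Lemma~\ref{lem:deform}\,(2), so it can be listed and has size $2^{O(N(\log d)/d)}$. We split $\Gamma_{O,O'}$ according to the value $y=\Pi x$, and we fix $y\in\mathcal Y$.

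For $j\in[d]$, let \emph{group} $j$ consist of the bits in the rows $a$ with $a_i=j$. Each group has $N/d$ bits. The factor $R_a$ reads only group $a_i$, and each factor of $x^{O'}$ reads a single bit. The polynomial $\partial_OC$ is a product with one factor per column. By Lemma~\ref{lem:deform}\,(3), column $b$ of $Bx+Ey$ depends only on group $b_i$. Consequently,
\[
x^{O'}R(x)\,(\partial_OC)(Bx+Ey)=\Psi_1(x)\cdots\Psi_d(x),
\]
where $\Psi_j$ depends only on group $j$. A multilinear extension of $C_b$, or any derivative of it, can be evaluated by summing over the $2^{N/m}$ entries of its table. So $\Psi_j$ can be evaluated with $2^{N/m}$ operations.

For $0\le j\le d$ and $y'\in\mathcal Y$, let $T_j(y')$ be the sum of $\Psi_1(x)\cdots\Psi_j(x)$ over all arrays $x$ that vanish outside the first $j$ groups and satisfy $\Pi x=y'$. Since $\Pi$ is linear, we obtain $T_j$ from $T_{j-1}$ by going through all $y'\in\mathcal Y$ and all $2^{N/d}$ assignments to group $j$. The contribution of $y$ to $\Gamma_{O,O'}$ is $T_d(y)$.

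\emph{Running time.} The total number of operations is
\[
\Lambda^2\,|\mathcal Y|^2\,2^{N/d+N/m}=2^{O(N(\log d)^{3/2}/\sqrt d)} .
\]
Every element of $\Q[\theta]$ that occurs is a sum of at most $2^{f(d)N}$ products of at most $f(d)N$ polynomials from a finite set that depends only on $d$. Its degree and the bit length of its coefficients are thus at most $f(d)N^{O(1)}$. Hence each operation takes time $f(d)N^{O(1)}$, and so does the final Chinese remaindering, which is a linear system over $\Q$. Since $N^{O(1)}\le f(d)2^{N/d}$, the theorem follows.
\end{proof}

\end{document}
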